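\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\rp}{\mathsf{RP}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}

\title{The Cost of Stale Information in Markov Persuasion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
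A long-lived sender recommends actions to short-lived receivers whose actions drive a Markov chain. Each receiver sees the history with a lag of $\ell$ periods. Under a regularity assumption on the receivers' utility, Iyer, Xu and Zu constructed a robustly persuasive mechanism that nearly attains the optimal payoff against receivers who see no history. We first replace their guarantee by a hitting-time bound that is optimal up to an absolute constant. We then drop the regularity assumption and determine the order of the loss from lag $\ell$ in every unichain instance. Either the loss is zero for all large $\ell$, or it is $\Theta(\ell^{k-1}\varrho^\ell)$, where $k$ and $\varrho$ are read off an explicit matrix. For any utilities, the first case holds for almost every transition kernel. Finally, we show that an optimal finite-memory mechanism need not exist, which answers a question of Iyer, Xu and Zu.
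\end{abstract}

\section{Introduction}

A platform that advises its users often faces people who know something about its past. A driver who is asked to relocate may have seen the demand at the destination an hour ago. This knowledge limits the advice she will follow, and the advice she follows affects what later drivers see.

Iyer, Xu and Zu~\cite{IXZ} model this situation as a Markov persuasion process in which receivers observe the history with lag $\ell$. The sender's value $\opt(\Phi_\ell)$ is at most her value $V^*$ against receivers who observe no history. Their main theorem gives a history-independent mechanism that is persuasive for all priors within $\epsilon$ of its invariant distribution, and hence for all long lags. For small $\epsilon$, its payoff is at least
\begin{equation}\label{eq:old}
\left(1-\frac{2\epsilon}{w_{\min}D}\Big(1+\frac{2(1+\tau)\sqrt n}{s_f}\Big)\right)V^*.
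\end{equation}
Here $n$ is the number of states, and $w_{\min}$ is the smallest positive probability of an action in the no-history optimum. The constant $D$ comes from a regularity assumption. The quantities $\tau$ and $s_f$ are a return time and a singular value of the chain under full revelation.

We ask whether this bound is tight, whether regularity is needed, and how much the lag really costs. Our contributions are as follows.

\begin{enumerate}
\item \textbf{The tight cost of robustness.} We improve \eqref{eq:old} to $(1-K(1+H)\epsilon/D)V^*$ for all $\epsilon$. Here $K\le n$ counts the actions used in the no-history optimum, and $H$ is the maximal hitting time under full revelation. The coefficient of $\epsilon$ is always smaller than in \eqref{eq:old}, and it is optimal within a factor $8/3$ (Theorem~\ref{thm:robust}).

\item \textbf{Persuasion without regularity.} With history-dependent mechanisms, $\opt(\Phi_\ell)/V^*$ tends to one exponentially fast, uniformly over all utilities (Theorem~\ref{thm:uniform}). History-independent mechanisms can earn zero at every lag.

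\item \textbf{The exact order of the loss.} In every instance, $V^*-\opt(\Phi_\ell)$ has the order of the chain's mixing distance measured modulo an explicit subspace (Theorem~\ref{thm:exact}). For almost every kernel this quantity vanishes, so a sufficiently long finite lag costs nothing (Theorem~\ref{thm:generic}).

\item \textbf{Nonexistence of optimal mechanisms.} With two states, two actions and lag one, the supremum over finite-memory mechanisms need not be attained (Proposition~\ref{prop:none}).
\end{enumerate}

\section{Literature Survey}

\textbf{Markov persuasion.} The model is that of \cite{IXZ}, which builds on Bayesian persuasion~\cite{KG}. We know of no later improvement of \eqref{eq:old}. That paper also gives a sufficient condition for all lags to have the same value. Lehrer and Shaiderman~\cite{LS1} characterize when a patient sender attains the static value at the invariant distribution, and in \cite{LS2} they add random revelations of the state. In both papers the receiver sees past signals and her actions do not move the state. Bernasconi et al.~\cite{BCMM} show that history dependence helps against a far-sighted receiver. Our receivers are myopic, and memory serves to track and cancel what they know.

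\textbf{Robust persuasion.} Zu, Iyer and Xu~\cite{ZIX} show that robustness to the prior has a linear cost in regular static problems; see also Li and Lin~\cite{LL}. Theorem~\ref{thm:robust} keeps the plan of \cite{ZIX,IXZ}, which is to mix in interior beliefs and restore consistency by revealing the state. It differs in the amount mixed in and in the repair, which uses a standard identity for occupation measures of stopped chains~\cite{AF}.

\textbf{Control and coding.} The subspaces in Theorem~\ref{thm:exact} are the reachable and output-nulling subspaces of geometric control theory~\cite{BM}. The receivers' lag plays the role of the controller's preview in disturbance decoupling. Combining a finite correction with a stable tail is a known device there~\cite{MPZ}. Our reduction to finite memory uses Doeblin's splitting of a positive kernel, and marker words as in finitary coding~\cite{KS}. We prove what we need from these areas.

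\section{Model}

\subsection{Signaling Mechanisms and Persuasiveness}

Let $\Omega$ be a set of $n\ge2$ states, $A$ a finite set of actions, and $\X=\Omega\times A$. At time $t$ the sender sees the state $\omega_t$ and privately recommends an action $a_t$. Write $x_t=(\omega_t,a_t)$. When the recommendation is followed, the receiver gets $u(x_t)\in\reals$, the sender gets $v(x_t)\in[0,1]$, and the next state has law $p(\cdot|x_t)$. A mechanism in $\Sigma_k$ draws $a_t$ as a function of $\omega_t$ and the preceding $k$ pairs. We put $\Sigma=\bigcup_k\Sigma_k$. The \emph{payoff} of a mechanism is the expectation of $v$ under its sender-preferred invariant distribution.

Measures are row vectors, linear maps act on the right, $e_x$ is a point mass, and $\|\cdot\|$ is the $\ell_1$-norm. For $z\in\reals^\X$, let $zM$ be its marginal on $\Omega$, and let $zP=\sum_xz(x)p(\cdot|x)$ and $zv=\sum_xz(x)v(x)$. We call $z$ \emph{balanced} if $zM=zP$. For $\sigma\in\Sigma_0$ and $\xi\in\reals^\Omega$, put $(\xi\sigma)(\omega,a)=\xi(\omega)\sigma(a|\omega)$. Thus $P_\sigma=\sigma P$ is the transition matrix of the states. The \emph{obedience cone} is
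\[
\C=\{z\ge0: zg_{ab}\ge0\text{ for all }a,b\in A\},\qquad zg_{ab}=\sum_\omega z(\omega,a)\big(u(\omega,a)-u(\omega,b)\big).
\]
Fix a receiver-optimal action $a_\omega$ in each state. The mechanism $F\in\Sigma_0$ that recommends $a_\omega$ is said to \emph{reveal}. We have $\xi F\in\C$ whenever $\xi\ge0$. Write $P_f=FP$.

Let $\F_t$ be generated by the pairs up to time $t$. A mechanism is \emph{persuasive in the information model $\Phi_\ell$} if
\begin{equation}\label{eq:pers}
\E[e_{x_t}\mid\F_{t-\ell-1}]\in\C
\end{equation}
after every history. The expectation is computed by running the mechanism forward from that history. Let $\opt(\Phi_\ell)$ be the supremum of the payoffs of such mechanisms in $\Sigma$.

\subsection{The No-history Benchmark}

As in \cite{IXZ}, we assume the following throughout.

\begin{assumption}[Unichain]
The matrix $P_\sigma$ is irreducible and aperiodic for every $\sigma\in\Sigma_0$.
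\end{assumption}

Let $\Q$ be the polytope of balanced probability vectors in $\C$. It is shown in \cite{IXZ} that $\opt(\Phi_\ell)$ is nondecreasing in $\ell$ and at most
\[
V^*=\opt(\Phi_\no)=\max_{z\in\Q}zv.
\]
Each $z\in\Q$ is the invariant distribution of the mechanism $\sigma(a|\omega)=z(\omega,a)/(zM)(\omega)$.

By Wielandt's bound, $P_\sigma^{n^2}$ is positive. Since $\Sigma_0$ is compact, there are $r\ge1$ and $\beta>0$, depending only on $p$, such that every entry of every $P_\sigma^r$ is at least $\beta$. Hence the state marginal of any balanced probability vector is at least $\beta$ in each state. In particular this holds for the invariant distribution $\nu$ of $P_f$. Let $Z=\{\xi\in\reals^\Omega:\sum_\omega\xi(\omega)=0\}$, and define the \emph{mixing distance}
\[
\bar d_j(\sigma)=\max\{\|\xi P_\sigma^j\|:\xi\in Z,\ \|\xi\|\le1\}.
\]
Then $\bar d_j(\sigma)\le(1-\beta)^{\lfloor j/r\rfloor}$, and so $\sum_{j\ge0}\bar d_j(\sigma)\le\Gamma:=r/\beta$.

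\section{The Cost of Robust Persuasion}\label{sec:robust}

Let $\rp(\epsilon)$ consist of the $\sigma\in\Sigma_0$ such that $\mu\sigma\in\C$ for every $\mu\in\Delta(\Omega)$ within distance $\epsilon$ of the invariant distribution of $P_\sigma$. Such a mechanism is persuasive in $\Phi_\ell$ once $2\bar d_\ell(\sigma)\le\epsilon$. Let $\mathcal P_a$ be the set of beliefs at which $a$ is optimal for the receiver.

\begin{assumption}[Regularity; used in this section only]
There are $D\in(0,2]$ and beliefs $\eta_a$, $a\in A$, such that $\eta_a+\xi\in\mathcal P_a$ for all $\xi\in Z$ with $\|\xi\|\le D$.
\end{assumption}

This is the form in which the proof of \eqref{eq:old} uses regularity. One can also read the assumption as applying only when $\eta_a+\xi\in\Delta(\Omega)$. We call that version \emph{weak regularity} and treat it too.

Let $K$ be the least number of actions used by an optimal $z\in\Q$. Let $H$ be the largest expected time for the chain $P_f$ to reach one state from another.

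\begin{theorem}\label{thm:robust}
\begin{enumerate}
\item[(a)] Under regularity, for every $\epsilon\ge0$ some mechanism in $\rp(\epsilon)$ has payoff at least
\[
\Big(1-\frac{K(1+H)\epsilon}{D}\Big)V^*.
\]
\item[(b)] Under weak regularity, the same holds with $3n$ in place of $K$.
\item[(c)] Let $K\ge1$, $n=2K+1$, $H\ge n$ and $0<D\le1/(10n)$. There is a regular instance with these parameters and $V^*>0$ in which, for all $\epsilon\le2/n$, every mechanism in $\rp(\epsilon)$ has payoff at most $\big(1+KH\epsilon/(2D)\big)^{-1}V^*$.
\end{enumerate}
\end{theorem}

Part (c) shows that the coefficient in (a) is optimal within a factor $8/3$, and that the one in (b) is optimal within an absolute constant. The restrictions on $H$ and $D$ are mild, since $H\ge n-1$ always holds and regularity forces $D\le2/n$.

To compare (a) with \eqref{eq:old}, recall that $\tau=\max_\omega1/\nu(\omega)$ and that $s_f$ is the smallest positive singular value of $I-P_f$.

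\begin{lemma}\label{lem:compare}
We have $K\le\min\{n,|A|,1/w_{\min}\}$ and $H\le\sqrt2\,\tau/s_f$.
\end{lemma}

So (a) improves \eqref{eq:old} in every instance. The gain is unbounded as $w_{\min}\to0$, and it can also be large in the dynamics. If $P_f$ is the lazy walk on an $n$-cycle, then $H=\Theta(n^2)$, whereas $\tau\sqrt n/s_f=\Theta(n^{7/2})$.

The mechanism in (a) adds the same mass $\epsilon/D$ of the belief $\eta_a$ to each recommended action. It then restores balance by revealing the state along paths of expected length at most $H$. The proofs are in Appendix~\ref{ap:robust}.

\section{Optimal Persuasion in Partial-history Information Models}\label{sec:lag}

From now on the utilities are arbitrary. The proofs are in Appendix~\ref{ap:lag}.

\subsection{Persuasion without Regularity}

History-independent mechanisms cannot do without regularity.

\begin{example}
There are two states, and the state persists with probability $3/4$ under every action. A receiver either guesses the state, earning $1$ if right and $0$ if wrong, or abstains and earns $1/2$. The sender earns $1$ from abstention and $0$ otherwise, so $V^*=1$. In $\Phi_\ell$ the priors are $(1\pm2^{-\ell-1})/2$. No signal of a mechanism in $\Sigma_0$ takes both priors to the posterior $1/2$. Every persuasive mechanism in $\Sigma_0$ therefore earns zero, at every lag.
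\end{example}

Memory removes this obstacle.

\begin{theorem}\label{thm:uniform}
There is an integer $\ell_1$, depending only on $p$, such that for all utilities $u,v$, every optimal no-history mechanism $\sigma\in\Sigma_0$, and all $\ell\ge0$,
\[
\opt(\Phi_{\ell+\ell_1})\ \ge\ \big(1-\bar d_\ell(\sigma)\big)V^*\ \ge\ \big(1-(1-\beta)^{\lfloor\ell/r\rfloor}\big)V^*.
\]
\end{theorem}

\subsection{The Exact Order of the Loss}\label{sec:exact}

The mixing distance usually overstates the loss, because the sender can neutralize some changes in the prior for free. We now identify these changes.

Fix $z^*$ in the relative interior of the optimal face of $\Q$. Let $\sigma$ be its mechanism, $S\subseteq\X$ its support, and $B=\{(a,b):z^*g_{ab}=0\}$ its set of tight constraints. Write $\reals^S$ for the vectors supported on $S$, and put
\[
\T=\{z\in\reals^S:zg_{ab}=0\text{ for all }(a,b)\in B\},\qquad U=\{z\in\reals^S:zM=0\}.
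\]
A \emph{flow from $\xi$} is a sequence $(z_j)_{j\ge0}$ in $\reals^\X$ with $z_0M=\xi$ and $z_{j+1}M=z_jP$ for all $j$. It describes how a perturbation $\xi$ of the state distribution can propagate. Define three subspaces of $Z$:
\[
\R=\sum_{j\ge0}UPP_\sigma^j,\qquad
\V=\{\xi\in Z:\text{some flow from $\xi$ stays in }\T\},\qquad
\N=\R+\V.
\]
A perturbation in $\R$ can be cancelled before any receiver learns of it, by shifting probability among the actions already in use. A perturbation in $\V$ can be accommodated forever while the tight constraints stay tight.

For $z\in\reals^S$ we have $z-zM\sigma\in U$, and hence
\begin{equation}\label{eq:key}
zP-zMP_\sigma\in\R\qquad(z\in\reals^S).
\end{equation}
It follows that $\R$ and $\N$ are invariant under $P_\sigma$. Let $\bar P$ be the map that $P_\sigma$ induces on $Z/\N$, and define
\[
\gamma_\ell=\|\bar P^\ell\|=\max\{\operatorname{dist}(\xi P_\sigma^\ell,\N):\xi\in Z,\ \|\xi\|\le1\}.
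\]
Given $z^*$, all these objects are computed by linear algebra.

\begin{theorem}\label{thm:exact}
For every instance there are constants $c,C>0$ and $\ell_0$ such that
\[
c\,\gamma_\ell\ \le\ V^*-\opt(\Phi_\ell)\ \le\ C\,\gamma_\ell\qquad\text{for all }\ell\ge\ell_0.
\]
In particular, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\bar P$ is nilpotent (possibly $\N=Z$), and $\opt(\Phi_\ell)=V^*$ for all $\ell\ge\ell_0$.
\item[(ii)] $\bar P$ has spectral radius $\varrho\in(0,1)$, and $V^*-\opt(\Phi_\ell)=\Theta(\ell^{k-1}\varrho^\ell)$. Here $k$ is the largest size of a Jordan block of $\bar P$ whose eigenvalue has modulus $\varrho$.
\end{enumerate}
\end{theorem}

In Example~1 of \cite{IXZ}, the optimum always recommends action $1$, which switches the state with probability $0.8$ and leaves the receiver indifferent. There $U=\{0\}$ and $\T=\reals z^*$, so $\N=\{0\}$ and the loss is $\Theta(0.6^\ell)$. The next result shows that such behavior is exceptional. Let $\T_0$ be the set of vectors in $\T$ whose entries sum to zero.

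\begin{theorem}\label{thm:generic}
If $\T_0(M-P)=Z$, then $\N=Z$. For every $u$, there is a closed Lebesgue-null set of kernels outside which this condition holds for every $v$. For every kernel outside that set and every $v$, we have $\opt(\Phi_\ell)=\opt(\Phi_\no)$ for all large $\ell$.
\end{theorem}

\subsection{Constructing the Mechanisms}

We first allow unbounded memory. A \emph{protocol with lag $\ell$ and value $w\ge0$} is a process $(x_t)_{t\ge0}$ such that, for all $t\ge0$,
\[
\Prob(\omega_{t+1}=\cdot\mid\F_t)=p(\cdot|x_t),\qquad \E[e_{x_t}\mid\F_{t-\ell-1}]\in\C\ \text{ a.s.},\qquad \E\,v(x_t)\ge w.
\]
Here $\F_s$ is trivial for $s<0$, and the law of $\omega_0$ is arbitrary.

The next lemma turns a linear family of flows into a protocol. Its idea is that the sender forecasts the state $m$ periods ahead. The revisions of this forecast are small martingale differences, and she responds to each revision with a prescribed flow. A receiver knows only the old revisions, so only the tails of the flows have to respect obedience.

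\begin{lemma}\label{lem:realize}
Let $z^*\in\Q$ be optimal. For $j\ge0$, let $Y_j\colon Z\to\reals^\X$ and $Y_j'\colon Z\to\reals^\Omega$ be linear maps such that $(\xi Y_j+\xi Y_j'F)_{j\ge0}$ is a flow from $\xi$ for each $\xi\in Z$. Let $L\ge0$, $\kappa>0$ and $\delta\in[0,1/4]$. Suppose that every finitely supported sequence $(\zeta_j)$ in $Z$ with $\|\zeta_j\|\le\kappa$ satisfies
\begin{equation}\label{eq:three}
\tfrac14z^*+\sum_{j\ge0}\zeta_jY_j\ge0,\qquad
\tfrac14z^*+\sum_{j\ge L}\zeta_jY_j\in\C,\qquad
\delta\nu+\sum_{j\ge0}\zeta_jY_j'\ge0.
\end{equation}
Then there is a protocol with lag $L+m-1$ and value $(1-\delta)V^*$, where $m$ depends only on $p$ and $\kappa$.
\end{lemma}

Truncating the memory of a protocol could violate tight constraints. We instead restart the protocol at rare times that all later receivers can recognize, which preserves obedience exactly.

\begin{lemma}\label{lem:finite}
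Let $r_f\ge1$ be such that $P_f^{r_f}$ is positive. If there is a protocol with lag $\ell'$ and value $w$, then $\opt(\Phi_\ell)\ge w$ for all $\ell\ge\ell'+r_f-1$.
\end{lemma}

\subsection{Nonexistence of Optimal Mechanisms}

Lemma~\ref{lem:finite} gives a supremum over $\Sigma$. Whether $\Sigma$ always contains an optimal mechanism is left open in \cite[Section 5.1]{IXZ}. It does not.

\begin{proposition}\label{prop:none}
Let $\Omega=A=\{0,1\}$ and $v(\omega,a)=a$. Let $u(\omega,0)=0$, $u(1,1)=1$ and $u(0,1)=-6$. Let $p(1|x)=1/2$ for $x\ne(0,1)$, and let $p(1|0,1)=1$. Then $\opt(\Phi_1)=V^*=7/11$, but no mechanism in $\Sigma$ that is persuasive in $\Phi_1$ has payoff $7/11$.
\end{proposition}

\section{Conclusion}

For history-independent mechanisms, the worst-case relative cost of robustness has order $KH\epsilon/D$ for small $\epsilon$. A sender with memory needs no regularity, and her loss from a long lag is governed by the matrix $\bar P$. For almost every kernel that loss is zero.

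The finite-memory mechanisms of Lemma~\ref{lem:finite} use long windows, which we have not tried to optimize. We have also not determined the complexity of computing $\opt(\Phi_\ell)$ at a given short lag, or whether the supremum in Theorem~\ref{thm:generic} is attained in $\Sigma$ at long lags.

\appendix
\section{Proofs from Section~\ref{sec:robust}}\label{ap:robust}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
In (a) and (b) we may assume that $\epsilon>0$. We may also assume that the claimed bound is positive, since otherwise $F$ meets it. Fix an optimal $z^*$ that uses a set $A_+$ of $K$ actions.

\textbf{Restoring balance.} Run the chain $P_f$ from state $i$. Let $y^{ij}(\omega)$ be the expected number of visits to $\omega$ strictly before it hits $j$, with $y^{jj}=0$. Then $\|y^{ij}\|\le H$. Shifting time by one step gives $y^{ij}(I-P_f)=e_i-e_j$. For a nonzero $q\ge0$ in $\reals^\X$, put
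\[
y(q)=\|q\|^{-1}\sum_{i,j}(qP)(i)\,(qM)(j)\,y^{ij}.
\]
Then $y(q)\ge0$, $\|y(q)\|\le H\|q\|$, and $y(q)(I-P_f)=qP-qM$. Thus $q+y(q)F$ is balanced. If $(1+H)\|q\|<1$, then
\begin{equation}\label{eq:repair}
\hat z=\alpha z^*+q+y(q)F,\qquad\alpha=1-\|q\|-\|y(q)\|\ge1-(1+H)\|q\|,
\end{equation}
is a balanced probability vector with $\hat zv\ge\alpha V^*$.

\textbf{Part (a).} Take $q(\cdot,a)=(\epsilon/D)\eta_a$ for $a\in A_+$, and $q(\cdot,a)=0$ otherwise. Then $\|q\|=K\epsilon/D$. Let $\hat\pi=\hat zM$, and let $\hat\sigma$ be the mechanism with $\hat\pi\hat\sigma=\hat z$. It has the required payoff, so it remains to prove robustness.

Let $\mu$ be a belief with $\|\mu-\hat\pi\|\le\epsilon$. The term $y(q)F$ contributes a vector in $\C$ to $\mu\hat\sigma$. The other terms involve only actions in $A_+$. Fix $a\in A_+$ and $b\in A$, and put
\[
g=u(\cdot,a)-u(\cdot,b),\qquad s(\omega)=\frac{(\alpha z^*+q)(\omega,a)}{\hat\pi(\omega)}\in[0,1].
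\]
We must show that $\sum_\omega\mu(\omega)s(\omega)g(\omega)\ge0$. This is clear if $g\ge0$, so assume $\min g<0$.

Let $O=\max g-\min g$. Moving mass $D/2$ in $\eta_a$ from a maximizer of $g$ to a minimizer gives $\sum_\omega\eta_a(\omega)g(\omega)\ge DO/2$. In particular $\max g>0$, so $sg$ takes values in $[\min g,\max g]$. Since $z^*\in\C$,
\[
\sum_\omega\mu(\omega)s(\omega)g(\omega)\ \ge\ \sum_\omega\hat\pi(\omega)s(\omega)g(\omega)-\frac\epsilon2O\ \ge\ \frac\epsilon D\cdot\frac{DO}2-\frac\epsilon2O=0.
\]

\textbf{Part (b).} Suppose $x\ge0$ and $t=\|x\|\le D/2$. Then $(1-t)\eta_a+x$ is a belief within $D$ of $\eta_a$. Adding $t\eta_a$ shows that $\eta_a+x$ lies in the cone generated by $\mathcal P_a$.

Given $\sigma\in\Sigma_0$, define
\[
c_a=\frac{2\epsilon}D\sum_\omega\sigma(a|\omega),\qquad q_0(\cdot,a)=c_a\eta_a,\qquad q=q_0+\frac\epsilon2\mathbf1\sigma,
\]
where $\mathbf 1\in\reals^\Omega$ is the all-ones vector. Then $\|q\|\le3n\epsilon/D$. With $\alpha$ as in \eqref{eq:repair}, put $z'=\alpha z^*+q_0+y(q)F$. The mechanism $z'(\omega,a)/(z'M)(\omega)$ depends continuously on $\sigma$. By Brouwer's theorem we may choose $\sigma$ so that $z'=(z'M)\sigma$.

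For this $\sigma$ we have $\hat z=(z'M+\frac\epsilon2\mathbf1)\sigma$. Hence $P_\sigma$ has invariant distribution $z'M+\frac\epsilon2\mathbf1$, and $\sigma$ has the required payoff. A belief $\mu$ within $\epsilon$ of this distribution has the form $z'M+h$ with $0\le h\le\epsilon\mathbf1$. Therefore
\[
\mu\sigma=\alpha z^*+y(q)F+(q_0+h\sigma).
\]
The $a$-component of $h\sigma$ is nonnegative and has mass at most $c_aD/2$. By the first observation, $q_0+h\sigma\in\C$, and so $\mu\sigma\in\C$.

\textbf{Part (c).} The states are $\star$ and $i^+,i^-$ for $1\le i\le K$. They are drawn independently over time from $\pi$, where
\[
\pi(\star)=\rho=1/H,\qquad\pi(i^\pm)=\lambda=\frac{1-\rho}{2K}\ge\frac1n\ge\rho.
\]
The maximal hitting time is thus $H$. Put $\rho'=\rho/(1-\rho)\le1/2$ and $m_i=\mu(i^+)+\mu(i^-)$. The actions are $a_i,b_i^+,b_i^-$, with expected utilities at belief $\mu$ given by
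\[
u(\mu,a_i)=m_i+2D\big(\mu(\star)-\rho'm_i\big),\qquad u(\mu,b_i^\pm)=2\mu(i^\pm).
\]
The sender earns $1$ at the pairs $(i^\pm,a_i)$ and $0$ elsewhere. Recommending $a_i$ in states $i^\pm$, and a uniformly random $a_i$ in state $\star$, is obedient. So $V^*=1-\rho$. Every optimum uses all the $a_i$, so the least number of actions is $K$.

We check regularity. For $a_i$, take the center with mass $1/8$ on each of $i^\pm$, mass $D/2$ on each other state except $\star$, and the rest on $\star$. Every $\mu$ in its ball is nonnegative and satisfies
\[
|\mu(i^+)-\mu(i^-)|\le D,\quad\tfrac15\le m_i\le\tfrac3{10},\quad\mu(\star)\ge\tfrac7{10},\quad m_j\le\tfrac1{15}\ \ (j\ne i).
\]
Hence $u(\mu,a_i)\ge m_i+D\ge u(\mu,b_i^\pm)$, and all other actions give at most $2/15$. For $b_i^\pm$, take the center with mass $D/2$ on every state other than $i^\pm$. On its ball, $b_i^\pm$ gives at least $1.9$ and all other actions give at most $1+2D$.

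Now let $\sigma\in\rp(\epsilon)$, and put $s_i=\sigma(a_i|i^+)+\sigma(a_i|i^-)$. Since $\epsilon/2\le\lambda$, both vectors $\pi\pm\frac\epsilon2(e_{i^+}-e_{i^-})$ are beliefs. At each of them, write the constraint that $a_i$ beats $b_i^\pm$, with matching sign. Adding the two constraints gives
\[
4D\rho\,\sigma(a_i|\star)\ \ge\ (4D\rho'\lambda+\epsilon)s_i=(2D\rho/K+\epsilon)s_i.
\]
Summing over $i$, we find that the payoff $\lambda\sum_is_i$ is at most $V^*/(1+KH\epsilon/(2D))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
The bounds $K\le|A|$ and $K\le1/w_{\min}$ are immediate. Fix the posteriors of an optimal solution and optimize over the probabilities of the actions. This is a linear program with at most $n$ independent equality constraints. A basic optimal solution gives $K\le n$.

Let $h$ be the column vector of expected hitting times of a state $j$. The mean return time to $j$ is $1/\nu(j)$, so $(I-P_f)h$ has entry $1-1/\nu(j)$ at $j$ and entry $1$ elsewhere. As $\tau\ge n$, its Euclidean norm is at most $\tau$. The kernel of $I-P_f$ consists of the constants, so $h$ is within Euclidean distance $\tau/s_f$ of a constant vector. Therefore $h(i)=h(i)-h(j)\le\sqrt2\,\tau/s_f$.
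\end{proof}

\section{Proofs from Section~\ref{sec:lag}}\label{ap:lag}

\subsection{Protocols and Finite Memory}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Let $\sigma$ be the mechanism of $z^*$. Call $\sigma'\in\Sigma_0$ \emph{good} if $\sigma'\ge(\beta/2)\sigma$ entrywise. A product of $r$ matrices $P_{\sigma'}$ with good $\sigma'$ has all entries at least $\beta(\beta/2)^r$. We can therefore choose $m=m(p,\kappa)$ so that any product of $m-1$ such matrices contracts $Z$ by the factor $\kappa/2$.

Let $\hat z=(1-\delta)z^*+\delta\nu F$, which is balanced, and draw $\omega_0$ from $\hat zM$. We define recursively an $\F_{t-m}$-measurable good rule $\sigma_t\in\Sigma_0$, and draw $a_t$ from $\sigma_t(\cdot|\omega_t)$. Given the earlier rules, put
\[
\mu_t=\Prob(\omega_t=\cdot\mid\F_{t-m}),\qquad\zeta_t=\mu_t-\E[\mu_t\mid\F_{t-m-1}],\qquad
z_t=\hat z+\sum_{j=0}^t\zeta_{t-j}(Y_j+Y_j'F).
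\]
We show by induction that $\|\zeta_t\|\le\kappa$, $z_t\ge z^*/2$ and $z_tM=\mu_t$. We then set $\sigma_t(a|\omega)=z_t(\omega,a)/\mu_t(\omega)$. This rule is good, because $\sigma_t\ge z_t\ge z^*/2\ge(\beta/2)\sigma$. It also satisfies $\E[e_{x_t}\mid\F_{t-m}]=z_t$.

For $t<m$ we have $\zeta_t=0$. For $t\ge m$,
\[
\mu_t=p(\cdot|x_{t-m})\,P_{\sigma_{t-m+1}}\cdots P_{\sigma_{t-1}},
\]
and the product of the $m-1$ matrices is $\F_{t-m-1}$-measurable. So $\zeta_t$ is the image of a difference of two distributions under this product, and $\|\zeta_t\|\le\kappa$. The first and third conditions in \eqref{eq:three} now give $z_t\ge(3/4-\delta)z^*\ge z^*/2$.

Clearly $z_0M=\mu_0$. For $t\ge1$, the flow equations give
\[
z_tM=\zeta_t+z_{t-1}P=\zeta_t+\E[\mu_t\mid\F_{t-m-1}]=\mu_t.
\]
This completes the induction.

Each $\zeta_s$ is $\F_{s-m}$-measurable and has mean zero given $\F_{s-m-1}$. Hence $\E\,e_{x_t}=\hat z$, whose reward is at least $(1-\delta)V^*$. For the same reason,
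\[
\E[e_{x_t}\mid\F_{t-L-m}]=\Big((1-\delta)z^*+\sum_{L\le j\le t}\zeta_{t-j}Y_j\Big)+\Big(\delta\nu+\sum_{L\le j\le t}\zeta_{t-j}Y_j'\Big)F.
\]
Both terms lie in $\C$, by the second and third conditions in \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $\beta_f$ be the least entry of $P_f^{r_f}$, and let $\hat\pi$ be the initial state distribution of the protocol. Take large integers $\Lambda$ and $J$. Put $t_0=\ell+r_f+\Lambda$ and $N=\Lambda^2>t_0$.

\textbf{1. A block.} We define play at steps $0,\dots,N-1$, starting from any state. The sender reveals until a random step $T$. At each step $t_i=t_0+ir_f$ with $i\ge1$, if she has not yet switched, she sees the state and privately sets $T=t_i$ with probability
\[
\beta_f\,\hat\pi(\omega_{t_i})\big/P_f^{r_f}(\omega_{t_{i-1}},\omega_{t_i})\le1.
\]
From step $T$ on she follows the protocol, with $\omega_T$ as its initial state.

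Given $T>t_{i-1}$ and $\F_{t_{i-1}}$, the event $\{T=t_i,\ \omega_{t_i}=\omega\}$ has probability $\beta_f\hat\pi(\omega)$. So, given $T=t_i$ and $\F_{t_{i-1}}$, the process from step $t_i$ on is a copy of the protocol. Also $\E T=t_0+r_f/\beta_f$. The expected reward of the block is thus at least $w(N-t_0-r_f/\beta_f)$.

We check \eqref{eq:pers} at step $t$, with $s=t-\ell-1\ge0$. Since $\C$ is a convex cone, we may condition on more information.
\begin{itemize}
\item On $\{T>t\}$ the recommendation is revealing.
\item On $\{T=t_i\}$ with $t_i\le t$ and $s\le t_{i-1}$, condition on $\F_{t_{i-1}}$. The law of $x_t$ is then an unconditional marginal of the protocol, which lies in $\C$.
\item On $\{T=t_i\}$ with $t_i\le t$ and $s>t_{i-1}$, condition on $\F_{s'}$ for $s'=s+r_f-1$. We have $t_i\le s'\le t-\ell'-1$, so obedience of the protocol applies.
\end{itemize}

Now eliminate the private randomization. Let the \emph{block rule} draw each action from its conditional law given the earlier pairs of the block and the current state. After any block history that has probability zero given the initial state, let it reveal. This rule induces the same law of pairs. It satisfies \eqref{eq:pers} after null histories too, because all their extensions are null. It always reveals during the first $t_0$ steps.

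\textbf{2. Scheduling the blocks.} From a fixed state, $P_f$ has at least $2^{\lfloor(\Lambda-1)/r_f\rfloor}$ paths of $\Lambda$ states with positive probability. Choose one whose probability $\theta$ is at most $2^{-\lfloor(\Lambda-1)/r_f\rfloor}$. Let $W$ be the corresponding word of pairs $(\omega,a_\omega)$. Call a time a \emph{mark} if an occurrence of $W$ ends there. Under any mechanism, a given time is a mark with probability at most $\theta$.

A mark at time $s$ starts a run of $J$ consecutive blocks at time $s+\ell+1$, and cancels any run then in progress. When no run is in progress, the sender is \emph{idle} and reveals. This defines a mechanism in $\Sigma_{JN+\ell+\Lambda}$.

The receiver at time $t$ sees every mark that affects the schedule up to time $t$. If the sender is idle, or is within the first $t_0$ steps of a block, the recommendation is revealing. Otherwise the receiver has seen the start of the current block, and she knows that the block rule is in force through time $t$. Step 1 then applies. So the mechanism is persuasive in $\Phi_\ell$ after every history.

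\textbf{3. The payoff.} Fix any invariant distribution. From any history, within $N$ periods a block starts or the sender is idle. She then reveals for at least $r_f+\Lambda$ periods, even if new runs start. Hence a mark occurs within $2N$ periods with probability at least $\beta_f\theta$. Idleness requires $JN$ consecutive periods without a mark, so its probability is at most $\iota=(1-\beta_f\theta)^{\lfloor J/2\rfloor}$.

Let $b$ be the probability that a block starts at time $0$. Blocks have length at most $N$, so stationarity gives $bN\ge1-\iota$. Each mark cuts short at most one block, so the probability that a block starts at time $0$ and is cut short is at most $\theta$. Couple each block with its uninterrupted continuation. A cut loses at most $N$, so the payoff is at least
\[
bw\Big(N-t_0-\frac{r_f}{\beta_f}\Big)-N\theta\ \ge\ (1-\iota)\,w\Big(1-\frac{t_0+r_f/\beta_f}N\Big)-N\theta
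\]
for large $\Lambda$. Letting $J\to\infty$ and then $\Lambda\to\infty$ makes the right side tend to $w$.
\end{proof}

\subsection{Bounds on the Loss}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $z^*=\pi\sigma$ be the invariant distribution of $\sigma$, and let $L=\ell$. Define
\[
(Y_j,Y_j')=(P_\sigma^j\sigma,\,0)\quad(j<L),\qquad(Y_j,Y_j')=(0,\,P_\sigma^LP_f^{j-L})\quad(j\ge L).
\]
These maps give flows. Take $\kappa=\beta/(4\Gamma)$ and $\delta=\bar d_L(\sigma)/4$.

We have $\sum_j\zeta_jY_j=\xi\sigma$ for some $\xi$ with $\|\xi\|\le\beta/4$. Since $\pi\ge\beta$, the first condition in \eqref{eq:three} holds. The second is trivial. The third holds because $\|\sum_j\zeta_jY_j'\|\le\kappa\Gamma\bar d_L(\sigma)=\beta\delta$ and $\nu\ge\beta$. Lemmas~\ref{lem:realize} and~\ref{lem:finite} give the claim with $\ell_1=m+r-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
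Implied constants depend only on the instance. By the Jordan form, either $\gamma_\ell=0$ for $\ell\ge n$, or $\gamma_\ell=\Theta(\ell^{k-1}\varrho^\ell)$. In the second case $\varrho<1$, because $\gamma_\ell\le\bar d_\ell(\sigma)$. In both cases, for large $\ell$, a bounded shift of $\ell$ changes $\gamma_\ell$ by at most a constant factor. It therefore suffices to prove each bound up to such a shift.

\textbf{Lower bound on the loss.} We use the fact that, for a fixed linear map, the distance from a vector to the kernel is at most a constant times the norm of its image.

We also need a finite description of $\V$. Put $\V_0=Z$ and $\V_{i+1}=\{zM:z\in\T,\ zP\in\V_i\}$. These subspaces decrease, and they are constant from the first repetition on. Hence $\V_n=\V_{n+1}=\V$. In words, $\xi\in Z$ lies in $\V$ as soon as the first $n$ terms of some flow from $\xi$ lie in $\T$.

Define
\[
\psi(z)=\sum_{x\notin S}z(x)+\sum_{(a,b)\in B}zg_{ab}.
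\]
Each summand is nonnegative on $\C$. Since $\psi$ vanishes at the relative interior point $z^*$, it vanishes on the whole optimal face. Checking the finitely many vertices of $\Q$ gives $\psi(z)=O(V^*-zv)$ on $\Q$.

Consider the stationary process of a mechanism that is persuasive in $\Phi_\ell$ and has payoff $V^*-\delta$. Its marginal $\bar z$ lies in $\Q$, so $\psi(\bar z)=O(\delta)$. Put $z_j^\omega=\E[e_{x_j}\mid\omega_0=\omega]$ for $j\ge0$. This is a flow from $e_\omega$, and $\bar z$ is a mixture of the $z_j^\omega$ with weights at least $\beta$. So every $z_j^\omega$ has mass $O(\delta)$ outside $S$. For $j>\ell$, persuasiveness gives $z_j^\omega\in\C$ for all $\omega$, and hence $\psi(z_j^\omega)=O(\delta)$.

Fix $\omega,\omega'$, and put $w_j=z_j^\omega-z_j^{\omega'}$ and $\xi_j=w_jM\in Z$. The vector $w_j-\xi_j\sigma$ has zero marginal and norm $O(\delta)$ outside $S$. It is therefore within $O(\delta)$ of $U$. Applying $P$, we get
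\[
\xi_{j+1}\in\xi_jP_\sigma+\varepsilon_j+\R,\qquad\varepsilon_j\in Z,\quad\|\varepsilon_j\|=O(\delta).
\]
Iterating, and using $\sum_j\bar d_j(\sigma)\le\Gamma$, we obtain
\[
\operatorname{dist}(\xi_0P_\sigma^{\ell+1}-\xi_{\ell+1},\R)=O(\delta),
\]
uniformly in $\ell$.

Next, the $n$ vectors $w_{\ell+1},\dots,w_{\ell+n}$ have total mass zero and satisfy the flow equations. They satisfy the equations defining $\T$ up to $O(\delta)$. So they are within $O(\delta)$ of $n$ vectors that satisfy all these equations exactly. This gives $\operatorname{dist}(\xi_{\ell+1},\V)=O(\delta)$.

Together the two estimates give $\operatorname{dist}((e_\omega-e_{\omega'})P_\sigma^{\ell+1},\N)=O(\delta)$. The unit ball of $Z$ is the convex hull of the vectors $(e_\omega-e_{\omega'})/2$. Hence $\gamma_{\ell+1}=O(\delta)$.

\textbf{Upper bound on the loss.} We build flows for the two parts of $\N$ and then apply Lemma~\ref{lem:realize}.

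\emph{Perturbations in $\R$.} By the Cayley--Hamilton theorem, $\R=\sum_{j<n}UPP_\sigma^j$. So for $\xi\in\R$ we can choose $h_0,\dots,h_{n-1}\in U$, linearly in $\xi$, such that
\[
\xi P_\sigma^n+\sum_{j<n}h_jPP_\sigma^{n-1-j}=0.
\]
Put $\xi_0=\xi$, and for $j<n$ put $\xi D_j=\xi_j\sigma+h_j$ and $\xi_{j+1}=\xi D_jP$. Then $\xi_n=0$. Setting $D_j=0$ for $j\ge n$ makes $(\xi D_j)_j$ a flow from $\xi$ in $\reals^S$.

\emph{Perturbations in $\V$.} By choosing values on a basis, fix a linear map $G\colon\V\to\T$ with $\xi GM=\xi$ and $\xi GP\in\V$. Put $\Theta=GP$. Split $\V=\V_s\oplus\V_u$ into $\Theta$-invariant subspaces, whose eigenvalues have modulus less than one and at least one, respectively.

By \eqref{eq:key}, the projection $\V_u\to Z/\R$ intertwines $\Theta$ with the map induced by $P_\sigma$. The latter has spectral radius less than one. An intertwiner of maps with disjoint spectra is zero, so $\V_u\subseteq\R$. Hence $\N=\R+\V_s$. For $\xi\in\V_s$, the flow $(\xi\Theta^jG)_j$ stays in $\T$ and decays exponentially.

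\emph{Combining the flows.} Choose linear maps $\Pi_1,\Pi_2,\Pi_3$ on $Z$ that sum to the identity, such that $\Pi_1$ maps into $\R$, $\Pi_2$ maps into $\V_s$, and $\Pi_3$ vanishes on $\N$. Given $L$, put $Y_j=P_\sigma^j\sigma$ and $Y_j'=0$ for $j<L$. For $i\ge0$, put
\[
Y_{L+i}=P_\sigma^L(\Pi_1D_i+\Pi_2\Theta^iG),\qquad Y_{L+i}'=P_\sigma^L\Pi_3P_f^i.
\]
Then $(\xi Y_j+\xi Y_j'F)_j$ is a flow from $\xi$. Every $Y_j$ maps into $\reals^S$, and it maps into $\T$ when $j\ge L+n$. In operator norm,
\[
\sum_j\|Y_j\|\le C_1,\qquad\sum_j\|Y_j'\|\le\Gamma\|\Pi_3\|\gamma_L,
\]
where $C_1$ does not depend on $L$.

The entries of $z^*$ on $S$ are positive, and its constraints outside $B$ are strict. So there is $\kappa\in(0,1]$ such that every $z\in\reals^S$ with $\|z\|\le\kappa C_1$ satisfies $z^*/4+z\ge0$, and also $z^*/4+z\in\C$ if $z\in\T$. Take $\delta=\Gamma\|\Pi_3\|\gamma_L/\beta$, which is at most $1/4$ for large $L$. Then \eqref{eq:three} holds with $L+n$ in place of $L$. Since $m$ does not depend on $L$, Lemmas~\ref{lem:realize} and~\ref{lem:finite} give
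\[
V^*-\opt(\Phi_{L+n+m+r-2})\le\delta V^*=O(\gamma_L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Suppose $\T_0(M-P)=Z$. Choose a subspace $\T_1\subseteq\T_0$ on which $M-P$ is a bijection onto $Z$. The determinant of $M-sP\colon\T_1\to Z$ is a polynomial in $s$ that does not vanish at $s=1$. By Cramer's rule, for each $\xi\in Z$ there is a rational function $z(s)$ with values in $\T_1$ and $z(s)(M-sP)=\xi$.

Expand $z(s)=\sum_jz_js^j$ at $s=0$, where only finitely many terms with $j<0$ are nonzero. Comparing coefficients gives
\[
z_jM=z_{j-1}P\quad(j\ne0),\qquad\xi=z_0M-z_{-1}P.
\]
The sequence $(z_j)_{j\ge0}$ is a flow in $\T$, so $z_0M\in\V$. By \eqref{eq:key} and induction on $j$, we have $z_jP\in\R$ for all $j<0$. Hence $\xi\in\N$, which proves $\N=Z$.

Now fix $u$, and with it the polyhedral cone $\C$. For a face $\G$ of $\C$, let $\G_0$ be the set of vectors of total mass zero in its span. Call a kernel \emph{bad for $\G$} if $\G$ contains a balanced probability vector and $\G_0(M-P)\ne Z$. Both conditions define closed sets of kernels.

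Consider a family of kernels $p(\cdot|x)=p_0(\cdot|x)+\xi$, where $\xi\in Z$ is common to all $x$. The restriction of $M-P$ to $\G_0$ is the same throughout this family. A probability vector $z$ is balanced exactly when $z(M-P_0)=\xi$. As $z$ ranges over the probability vectors in $\G$, the vector $z(M-P_0)$ stays in a single translate of $\G_0(M-P_0)$. So the bad values of $\xi$ lie in a proper affine subspace of $Z$. By Fubini's theorem, the kernels that are bad for $\G$ form a null set.

Discard these sets for the finitely many faces, and also discard all kernels with a zero entry. Any remaining kernel satisfies the unichain assumption. For any $v$, let $\G$ be the smallest face of $\C$ containing $z^*$. Its span is $\T$, so $\T_0(M-P)=Z$. Theorem~\ref{thm:exact} now gives the last claim.
\end{proof}

\subsection{Nonexistence}

\begin{proof}[Proof of Proposition~\ref{prop:none}]
The unichain assumption holds, and every entry of $P_f$ equals $1/2$. Any $z\in\Q$ satisfies
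\[
6z(0,1)\le z(1,1)\le z(1,0)+z(1,1)=\tfrac12+\tfrac12z(0,1).
\]
Hence $zv\le7/11$, with equality exactly when $z(1,0)=0$ and $zu=0$. In that case the other three pairs have positive probability. Write $\phi_t=\E[u(x_t)\mid\F_{t-1}]$.

\textbf{The value.} Put $s_0=1/6$ and $s_{j+1}=(1+s_j)/(6(1-s_j))$. This sequence stays in $[1/6,1/3]$. In state $1$, recommend action $1$. In state $0$, recommend action $1$ with probability $s_j$, where $j$ is the number of consecutive pairs $(0,0)$ immediately before. The pair $(1,1)$ has conditional probability at least $1/2$ at every step, so this process has a stationary version.

We have $\phi_t=1$ after $(0,1)$, and $\phi_t=0$ after $(1,1)$. After a string of exactly $j+1$ pairs $(0,0)$, we have $\phi_t=\frac12-3s_{j+1}=-s_j/(1-s_j)$. If $x_{t-1}=(0,1)$, then $x_t=(1,1)$ and $\phi_{t+1}=0$. Otherwise, with $j$ the current count,
\[
\E[\phi_{t+1}\mid\F_{t-1}]=\frac{s_j}2-\frac{1-s_j}2\cdot\frac{s_j}{1-s_j}=0.
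\]
Thus action $1$ is obeyed at lag one, with indifference. Action $0$ is recommended only in state $0$, so it is obeyed as well. The marginal of the process has $z(1,0)=0$ and $zu=0$. We have therefore built a protocol with lag $1$ and value $7/11$. Lemma~\ref{lem:finite} with $r_f=1$ gives $\opt(\Phi_1)=V^*=7/11$.

\textbf{The value is not attained.} Suppose a mechanism in $\Sigma$ is persuasive in $\Phi_1$ and has payoff $7/11$. In its stationary process the pair $(1,0)$ never occurs. The variable $\E[\phi_{t+1}\mid\F_{t-1}]$ is nonnegative with mean zero, so it vanishes almost surely.

Almost surely, $\phi_t$ is a function $\phi$ of the preceding $k$ pairs, for some $k\ge1$. Take the least such $k$, and set $\phi=0$ on windows of probability zero. If $x_{t-1}=(0,1)$, then $\phi_t=1$. Otherwise $\phi_t=\frac12-3s$, where $s$ is the current probability of recommending action $1$ in state $0$.

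Suppose $x_{t-1}\ne(0,1)$. Let $\phi^{11}$ and $\phi^{00}$ be the values of $\phi$ after appending $(1,1)$ and $(0,0)$ to the history. Both are at most $1/2$, and both depend only on the preceding $k-1$ pairs. The equation $\E[\phi_{t+1}\mid\F_{t-1}]=0$ reads $\phi^{11}+s+(1-s)\phi^{00}=0$, so
\begin{equation}\label{eq:s}
s=-\frac{\phi^{11}+\phi^{00}}{1-\phi^{00}}.
\end{equation}
If $k\ge2$, this makes $\phi_t$ a function of the preceding $k-1$ pairs, contrary to minimality.

If $k=1$, then $s$ is constant on $\{x_{t-1}\ne(0,1)\}$, and so $\phi^{11}=\phi^{00}=\frac12-3s$. The pair $(0,1)$ is always followed by $(1,1)$, which forces $\phi^{11}=0$. Hence $s=1/6$, whereas \eqref{eq:s} gives $s=0$. This is a contradiction.
\end{proof}

\end{document}
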